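\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}

\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\t{\tau}
\def\e{\epsilon}
\def\h{\hbar}
\def\p{\partial}

\begin{document}

\title{Generating functions for local symplectic groupoids and their semiclassical descriptions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Cabrera's three results on generating functions for local symplectic groupoids. The first gives their existence, and a universal formula $S_\pi$ in coordinates. The second identifies the Taylor series of $S_{t\pi}$ with the tree-level part of Kontsevich's star product. The third recovers $S_\pi$ from classical solutions of the Poisson Sigma Model on a disc. We obtain the formula from a Hamilton--Jacobi equation, the tree-level series from associativity with a linear third factor, and the value of the action from Stokes' theorem on a source fibre. The theorem of Cattaneo, Dherin and Felder on formal generating functions, on which the second result rested, is not used. We also correct a regularity condition in the classification of the classical solutions.
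\end{abstract}

\tableofcontents

\section{Introduction}

The star product of two rapidly oscillating exponentials on an open set $M\subset\R^d$ has a leading phase $S(p_1,p_2,x)$. This phase is expected to encode the multiplication of a symplectic groupoid integrating the Poisson structure of $M$. Cabrera \cite{Cab} made this precise in three main results, and our purpose is to prove all three by a shorter route. Statement numbers in \cite{Cab} refer to the arXiv version of November 2020.

\medskip
{\bf Generating functions.} A Poisson structure $\pi$ on $M$ has a canonical local symplectic groupoid $G_\pi\subset T^*M$, with source $\a$ and target $\b$. A function $S(p_1,p_2,x)$ \emph{generates} $G_\pi$ if the triples $(g_1,g_2,g_3=g_1g_2)$ near the units are exactly
\begin{equation}\label{eq:gen}
g_1=(\p_{p_1}S,p_1),\qquad g_2=(\p_{p_2}S,p_2),\qquad g_3=(x,\p_xS).
\end{equation}

\underline{\textsc{First main result:}} (Theorems \ref{thm:exist} and \ref{thm:formula}; \cite[Thms.~3.6, 3.29]{Cab}) Every local symplectic groupoid has a unique normalized germ of generating function in each adapted framing. For $G_\pi$, this function $S_\pi$ is given by the universal formula \eqref{eq:formula}.

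\smallskip
The formula comes from the two groupoid axioms
\begin{equation}\label{eq:axioms}
\a(g_3)=\a(g_2),\qquad \b(g_3)=\b(g_1).
\end{equation}
They imply a Hamilton--Jacobi equation for $S_\pi$, and \eqref{eq:formula} is its solution by characteristics.

\medskip
{\bf Kontsevich trees.} Let $\bar S^K_\pi$ be the formal series obtained by keeping only the trees in Kontsevich's formula \cite{Kon}.

\smallskip
\underline{\textsc{Second main result:}} (Theorem \ref{thm:trees}; \cite[Thm.~4.13]{Cab}) The Taylor series of $t\mapsto S_{t\pi}$ at $t=0$ is $\bar S^K_\pi$.

\smallskip
In \cite{Cab} this is deduced from the main theorem of Cattaneo--Dherin--Felder \cite{CDF}, whose proof expands the full associativity equation for $S$ over bipartite trees and uses relations among Kontsevich weights. We replace that theorem by two short lemmas. The first axiom in \eqref{eq:axioms} already determines a normalized formal generating function. For the star product, that axiom is the leading term of $(f\star f')\star x^j=f\star(f'\star x^j)$.

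\medskip
{\bf The Poisson Sigma Model.} The path integral of \cite{CF} suggests a system of PDEs on a disc with three boundary punctures, and an action $A'$.

\smallskip
\underline{\textsc{Third main result:}} (Theorem \ref{thm:psm}; \cite[Thm.~5.7]{Cab}) Families of solutions exist and are classified by families of triangles in $G_\pi$. On each such family, $A'=S_\pi$.

\smallskip
The bulk term of $A'$ is minus the symplectic area of the triangle, so Stokes' theorem evaluates it. There is no need to differentiate a singular integral in its parameters. Two points of the statement need care. We read the estimates at the punctures as locally uniform in the parameters, as the proof in \cite{Cab} implicitly does. Also, the triangles cannot be required to be smooth at their vertices, as they are in \cite{Cab}: the classification would then be false (Remark \ref{rmk:vertices}).

\medskip
{\bf Earlier work.} The statements, the outline of the existence proof, the identities of Lemma \ref{lem:rays}, and the lifting of solutions to a source fibre are due to \cite{Cab}. General existence also follows from symplectic microgeometry, see \cite{CDhW}. Hamilton--Jacobi equations for lagrangian bisections go back to \cite{GM}, and are used with Karasev's realization in \cite{Cos,CMV}. The exponentiation of connected graphs is from \cite[\S7]{CDF}, where associativity of the tree-level phase is derived heuristically from that of $\star$. Our Lemma \ref{lem:unique} is a variant of the uniqueness statement of that paper, with a weaker equation. Viewing the source map as the symbol of a multiplication operator is Karabegov's idea \cite{Kar}, and the formal source map was identified with Karasev's in \cite{Dh,CD}. For areas of triangles as phases see \cite{WeT}, and for groupoid descriptions of the on-shell action see \cite{BCZ}. The recent papers \cite{CL,CIM} build on the results of \cite{Cab}.

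Besides standard differential and symplectic geometry, we use only the theorems needed to define the objects: those of Karasev and Coste--Dazord--Weinstein for $G_\pi$, and that of Kontsevich for $\star$. They are stated below.

\section{Notation and preliminaries}

We work with germs along the units, and shrink neighbourhoods without comment. The hamiltonian vector field $V_H$ is defined by $i_{V_H}\omega=dH$, its flow is $\phi^H_u$, and $\{H,F\}=V_HF$. Thus $[V_H,V_F]=V_{\{H,F\}}$ and $\omega(V_H,V_F)=\{F,H\}$. On a cotangent bundle $\omega=d\lambda$ with $\lambda=p_jdx^j$, so Hamilton's equations are $\dot x=-\p_pH$, $\dot p=\p_xH$.

\subsection{Local symplectic groupoids}

A \emph{local symplectic groupoid} is a symplectic manifold $(P,\omega)$ with a lagrangian submanifold $M$ of units $1_x$, a source $\a$, a target $\b$, an inversion, and a product $m(g,h)=gh$ for $\a(g)=\b(h)$. These maps are defined and satisfy the groupoid axioms near the units, and the graph $gr(m)$ is lagrangian in $\mathfrak P=\overline P\times\overline P\times P$. We use the following standard facts \cite{CDW}.
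\begin{itemize}
\item[(G1)] There is a Poisson structure $\pi$ on $M$ for which $\a$ is Poisson and $\b$ is anti-Poisson. Moreover $\{f\circ\a,f'\circ\b\}=0$ for all functions $f,f'$.
\item[(G2)] The flow of $f\circ\b$ is right invariant: $\phi_u^{f\circ\b}(g)=\phi_u^{f\circ\b}(1_{\b(g)})\,g$.
\end{itemize}
Conversely, a Poisson submersion $P\to M$ with a lagrangian section is the source map of a unique germ of local symplectic groupoid having that section as units \cite[Chap.~III, Thm.~1.2]{CDW}.

\subsection{The canonical groupoid of a coordinate Poisson manifold}

Let $M\subset\R^d$ be open, with Poisson structure $\pi$. Write $M^*=(\R^d)^*$ and $T^*M=M\times M^*$, with projections $q(x,p)=x$ and $r(x,p)=p$. We abbreviate $px=p_jx^j$ and $\pi(p,p')=\pi^{ij}p_ip'_j$. Let $\psi^u_p$ be the flow of $\dot x^i=\pi^{ij}(x)p_j$. For small $p$, define $Q$ and then $\a$ by
\[
Q(y,p)=\int_0^1\psi_p^u(y)\,du,\qquad \a(Q(y,p),p)=y .
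\]
Karasev \cite{Ka} proved that $\a$ is a Poisson map. The groupoid $G_\pi$ is the one with source $\a$ and units $1_x=(x,0)$. For fixed $p\in M^*$ we write $p\a$ and $p\b$ for the functions $p_j\a^j$ and $p_j\b^j$. By (G1),
\begin{equation}\label{eq:baseflow}
\b\circ\phi_u^{p\b}=\psi_p^u\circ\b,\qquad \a\circ\phi_u^{p\a}=\psi_p^{-u}\circ\a .
\end{equation}

\begin{lemma}\label{lem:rays}
In $G_\pi$ we have $\b(x,p)=\a(x,-p)$ and, for small $p$ and $|u|\le2$,
\begin{equation}\label{eq:rays}
p\a(x,up)=px=p\b(x,up),\qquad \phi_u^{p\b}(1_y)=(Q(y,up),up).
\end{equation}
In particular, an arrow $g$ with $r(g)=p$ equals $\phi_1^{p\b}(1_{\a(g)})$.
\end{lemma}

\begin{proof}
By skew-symmetry of $\pi$, the function $px$ is constant along $\psi_p^u$. Hence $pQ(y,up)=py$, that is, $p\a(x,up)=px$. So $\p_x(p\a)=p$ at all points $(x,up)$. The trajectory of $p\a$ which reaches $(x,p)$ at time $1$ therefore has momentum $up$ at time $u$, and starts at a unit $1_{x_0}$. Since $\b$ is constant along it, \eqref{eq:baseflow} gives $\b(x,p)=x_0=\psi_p^1(\a(x,p))$.

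The substitution $u\mapsto1-u$ shows that $Q(\psi^1_p(y),-p)=Q(y,p)$. Hence $\b(x,p)=\a(x,-p)$, and $p\b(x,up)=px$. As before, the trajectory of $p\b$ starting at $1_y$ has momentum $up$. Its source is constantly $y$, so its position is $Q(y,up)$.
\end{proof}

\section{Existence of generating functions and the universal formula}

We first treat an arbitrary local symplectic groupoid, and then compute the generating function of $G_\pi$.

\subsection{Existence in an adapted framing}

Let $Z=T^*M\times_MT^*M$, with zero section $Z_0\simeq M$, and regard $Z_0\subset Z\subset T^*Z$. For a lagrangian complement $N$ of $TM$ in $TP|_M$, put $E^N_x=T_xM\times T_xM\times N_x$.

An \emph{adapted framing} is a symplectic embedding $\nu$ of a neighbourhood of $Z_0$ in $T^*Z$ into $\mathfrak P$ which sends $x\in Z_0$ to $(1_x,1_x,1_x)$ and whose differential there sends the vertical space onto $E_x^N$, for some $N$. Let $G_0$ be $T^*M$ with fibrewise addition $m_0$. The framing is \emph{based on $G_0$} if it maps $Z$ to $gr(m_0)$, under some symplectic identification of the germ of $(P,M)$ with that of $(T^*M,M)$.

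\begin{theorem}\label{thm:exist}
Every local symplectic groupoid has an adapted framing based on $G_0$. For every adapted framing $\nu$ there is a unique germ along $Z_0$ of a function $S$ on $Z$ such that $S|_{Z_0}=0$ and $\nu^{-1}(gr(m))$ is the graph of $dS$ near $Z_0$.
\end{theorem}

\begin{proof}
Suppose that $(v_1,v_2,n)\in E^N_x$ is tangent to $gr(m)$. Differentiating $\a(g)=\b(h)$ gives $v_1=v_2$, and differentiating $1_x1_x=1_x$ then gives $n=v_1$. As $T_xM\cap N_x=0$, the vector vanishes. So $E^N$ is a lagrangian complement to $gr(m)$ along the units.

Consequently the projection $\nu^{-1}(gr(m))\to Z$ has invertible differential along $Z_0$, where it is the identity. It is thus a diffeomorphism near $Z_0$, and $\nu^{-1}(gr(m))$ is the graph of a $1$-form vanishing on $Z_0$. The form is closed because its graph is lagrangian. By the relative Poincar\'e lemma it has a unique germ of primitive vanishing on $Z_0$.

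To construct $\nu$ we use the lagrangian neighbourhood theorem \cite{WeL}: a neighbourhood of a lagrangian submanifold $\Lambda$ is symplectomorphic to one of $\Lambda$ in $T^*\Lambda$, with the fibres tangent to any prescribed lagrangian complement of $T\Lambda$. Apply it to $M\subset P$, and take $N$ vertical. By the first paragraph applied to $G_0$, the bundle $E^N$ is a lagrangian complement to $gr(m_0)\simeq Z$ along $Z_0$. Such complements are sections of an affine bundle, so it extends over $Z$. A second application of the theorem, to $gr(m_0)$, gives $\nu$.
\end{proof}

\subsection{The Hamilton--Jacobi equation}

From now on $M\subset\R^d$ is open, so $Z=M^*\times M^*\times M$. The map
\[
\nu_c(x_1dp_1+x_2dp_2+p_3dx)=((x_1,p_1),(x_2,p_2),(x,p_3))
\]
is an adapted framing for $G_\pi$, with $N$ vertical. Theorem \ref{thm:exist} thus gives a unique germ $S_\pi$ satisfying \eqref{eq:gen} and $S_\pi(0,0,x)=0$.

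\begin{theorem}\label{thm:formula}
For small $p_1,p_2$, let $H=p_1\b+p_2\a$ and let $E=p_j\p_{p_j}$ be the Euler field of $T^*M$. Then
\begin{equation}\label{eq:formula}
S_\pi(p_1,p_2,x)=(p_1+p_2)x_0-\int_0^1(EH)\big(\phi^H_u(1_{x_0})\big)\,du,
\qquad x=q\phi_1^H(1_{x_0}),
\end{equation}
where the second equation determines $x_0$ as a smooth function near $Z_0$.
\end{theorem}

\begin{proof}
Put $W(t,x)=S_\pi(tp_1,tp_2,x)$, and let $g_1,g_2,g_3$ be the arrows \eqref{eq:gen} at $(tp_1,tp_2,x)$. By \eqref{eq:rays} and \eqref{eq:axioms},
\[
\p_tW=p_1q(g_1)+p_2q(g_2)=p_1\b(g_1)+p_2\a(g_2)=H(g_3).
\]
In other words,
\begin{equation}\label{eq:HJ}
\p_tW=H(x,\p_xW),\qquad W(0,x)=0 .
\end{equation}
Let $x(t)$ solve $\dot x=-\p_pH(x,\p_xW)$ with $x(0)=x_0$, and put $p(t)=\p_xW(t,x(t))$. Differentiating \eqref{eq:HJ} in $x$ gives $\dot p=\p_xH$, so $(x(t),p(t))=\phi_t^H(1_{x_0})$. Along this curve $H=(p_1+p_2)x_0$ and
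\[
\tfrac{d}{dt}W(t,x(t))=H+p\,\dot x=H-EH .
\]
Integration gives \eqref{eq:formula}. For $p_1=p_2=0$ the map $x_0\mapsto x(1)$ is the identity, so the implicit function theorem gives $x_0$.
\end{proof}

The proof also shows that \eqref{eq:HJ} has only one solution near $Z_0$. Below, $O(n)$ denotes terms of order at least $n$ in the momenta.

\begin{corollary}\label{cor:norm}
The function $S=S_\pi$ satisfies $\p_{p_2}S(p,0,x)=\a(x,p)$ and
\begin{equation}\label{eq:norm}
\begin{gathered}
S=(p_1+p_2)x+\tfrac12\pi(p_1,p_2)+O(3),\\
S(p,0,x)=S(0,p,x)=px,\qquad S(p,p,x)=2px .
\end{gathered}
\end{equation}
Moreover $S_{t\pi}(p_1,p_2,x)=t^{-1}S_\pi(tp_1,tp_2,x)$, which is smooth in $t\in[0,1]$.
\end{corollary}

\begin{proof}
If $p_2=0$ in \eqref{eq:gen}, then $g_2$ is a unit, so $g_1=g_3=(x,p_1)$ and $q(g_2)=\a(x,p_1)$. If $p_1$ and $p_2$ are proportional, then $W=t(p_1+p_2)x$ solves \eqref{eq:HJ}, by \eqref{eq:rays}.

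From the definition of $Q$, the components of $\b$ and $\a$ are $x^i\pm\frac12\pi^{ij}p_j+O(2)$. So \eqref{eq:HJ} gives
\[
\p_tW=(p_1+p_2)x+\tfrac t2\pi(p_1-p_2,p_1+p_2)+O(3),
\]
and integrating yields the quadratic term. Finally, the source and target of $G_{t\pi}$ are $\a(x,tp)$ and $\b(x,tp)$. Hence $(s,x)\mapsto t^{-1}W(st,x)$ solves \eqref{eq:HJ} for $t\pi$. It is smooth at $t=0$ because $W(0,x)=0$.
\end{proof}

\section{The Taylor series and Kontsevich's trees}

We recall Kontsevich's formula, and then show that its tree-level part and the Taylor series of $S_\pi$ solve one equation which has only one solution.

\subsection{The tree-level series}

A \emph{Kontsevich graph} $\Gamma\in G_{n,2}$ has $n$ numbered aerial vertices and two ground vertices. Each aerial vertex emits an ordered pair of edges, ending at two distinct other vertices. The \emph{interior} of $\Gamma$ consists of the aerial vertices and the edges between them. We call $\Gamma$ \emph{connected}, or a \emph{tree}, if its interior is so, and write $T_{n,2}$ for the set of trees.

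Placing $\pi$ at the aerial vertices, $f,f'$ at the ground vertices, and a derivative on each edge gives a bidifferential operator $B_\Gamma(f,f')$. Its symbol is $\hat B_\Gamma(p_1,p_2,x)=e^{-(p_1+p_2)x}B_\Gamma(e^{p_1x},e^{p_2x})$. The weight $W_\Gamma$ is the integral, over the positions of the aerial vertices in the upper half plane, of the product of Kontsevich's normalized angle forms of the edges. It does not depend on the numbering, and by Fubini's theorem it is multiplicative over the components of the interior. Kontsevich's theorem \cite{Kon} says that
\[
f\star f'=ff'+\sum_{n\ge1}\frac{\h^n}{n!\,2^n}\sum_{\Gamma\in G_{n,2}}W_\Gamma B_\Gamma(f,f')
=ff'+\frac\h2\pi(df,df')+\cdots
\]
is an associative product on $C^\infty(M)[[\h]]$ with unit $1$. Its tree-level part is
\[
\bar S^K_\pi=(p_1+p_2)x+\sum_{n\ge1}\frac{\e^n}{n!\,2^n}\sum_{\Gamma\in T_{n,2}}W_\Gamma\hat B_\Gamma(p_1,p_2,x).
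\]

\begin{theorem}\label{thm:trees}
The Taylor series of $t\mapsto S_{t\pi}$ at $t=0$, written in the variable $\e$, is $\bar S^K_\pi$.
\end{theorem}

A tree in $T_{n,2}$ has $n+1$ ground edges, so its symbol has degree $n+1$ in $(p_1,p_2)$. By the scaling in Corollary \ref{cor:norm}, it suffices to show that
\[
S^K:=\bar S^K_\pi|_{\e=1}\in C^\infty(M)[[p_1,p_2]]
\]
is the Taylor series of $S_\pi$ in $(p_1,p_2)$.

\subsection{The source identity}

For a series $S=(p_1+p_2)x+O(2)$ put $\a_S(x,p)=\p_{p_2}S(p,0,x)$, and consider the equation
\begin{equation}\label{eq:source}
\a_S(x,\p_xS)=\a_S(\p_{p_2}S,p_2),
\end{equation}
where compositions are expanded by Taylor's formula at $(x,0)$. For $S_\pi$ this is the axiom $\a(g_3)=\a(g_2)$. So the Taylor series of $S_\pi$ satisfies \eqref{eq:norm} and \eqref{eq:source}, and Theorem \ref{thm:trees} follows from the next two lemmas.

\begin{lemma}\label{lem:unique}
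At most one series satisfies \eqref{eq:norm} and \eqref{eq:source}.
\end{lemma}

\begin{proof}
Suppose that two solutions differ by $D+O(n+1)$, with $D$ homogeneous of degree $n$. Then $n\ge3$. Suppress $x$ from the notation and put $a(p)=\p_{p_2}D(p,0)$. For both solutions, $\a_S=x+O(1)$, $\p_{p_2}S=x+O(1)$ and $\p_xS=p_1+p_2+O(2)$. The terms of degree $n-1$ in the difference of the two equations \eqref{eq:source} are therefore
\[
a(p_1+p_2)=\p_{p_2}D(p_1,p_2)+a(p_2).
\]
Differentiate in $p_2$ at $p_2=0$. As $a$ has degree at least $2$, this shows that the Jacobian of $a$ is a Hessian, and so is symmetric. Hence $a=\p_pF$ with $F$ homogeneous of degree $n$. Integrating in $p_2$ and using $D(p_1,0)=0$ gives
\[
D(p_1,p_2)=F(p_1+p_2)-F(p_1)-F(p_2).
\]
Then $0=D(p,p)=(2^n-2)F(p)$, so $D=0$.
\end{proof}

\begin{lemma}\label{lem:K}
The series $S^K$ satisfies \eqref{eq:norm} and \eqref{eq:source}.
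\end{lemma}

\begin{proof}
The quadratic term of $S^K$ is the symbol of the first-order term of $\star$. The interior of a tree has no cycles, so some aerial vertex sends both of its edges to the ground. That vertex contributes a derivative of $\pi$ evaluated on $(p_1,p_2)$, which vanishes when $p_1,p_2$ are proportional. This proves \eqref{eq:norm}.

Let $\mathcal A=C^\infty(M)[[p_1,p_2,\h]]$, and write $\equiv$ for equality modulo $\h\mathcal A$. We embed $\mathcal A$ in $C^\infty(M)[k_1,k_2][[\h]]$ by $p_i=\h k_i$. Total degree in $\mathcal A$ then becomes order in $\h$, and $e_{p_i}:=e^{p_ix/\h}=e^{k_ix}$ is an ordinary function. Weights and symbols are multiplicative over components, so the exponential formula for labelled graphs gives
\[
K:=e_{p_1}\star e_{p_2}=e^{\Phi/\h},\quad
\Phi=(p_1+p_2)x+\sum_{n\ge1}\frac{\h^{n+1}}{n!\,2^n}
\sum_{\substack{\Gamma\in G_{n,2}\\ \text{connected}}}W_\Gamma\hat B_\Gamma(k_1,k_2,x).
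\]
A connected graph has at most $n+1$ ground edges, with equality exactly for trees. Hence $\Phi\in\mathcal A$ and $\Phi\equiv S^K$. Conjugation by $K$ turns $\h\p$ into $\p\Phi+\h\p$, for $\p=\p_x$ or $\p_{p_2}$. So for every multi-index $\mu$,
\begin{equation}\label{eq:wkb}
K^{-1}(\h\p_x)^\mu K\equiv(\p_xS^K)^\mu,\qquad
K^{-1}(\h\p_{p_2}-x)^\mu K\equiv(\p_{p_2}S^K-x)^\mu .
\end{equation}
Applying $\h\p_{p_2}$ to $K$ at $p_2=0$, and using $e_p\star1=e_p$, gives
\[
e_p\star x^j=A^j(x,p,\h)\,e_p,\qquad A:=\p_{p_2}\Phi(p,0,x)\equiv\a_{S^K}(x,p).
\]

We now compute $K\star x^j$ in two ways. Write $A^j=\sum_\mu A^j_\mu(x,\h)p^\mu$. A formal differential operator is determined by its action on exponentials, so
\begin{equation}\label{eq:left}
K\star x^j=\sum_\mu A^j_\mu(x,\h)\,(\h\p_x)^\mu K .
\end{equation}
By associativity, also $K\star x^j=e_{p_1}\star\big(A^j(\cdot,p_2,\h)\,e_{p_2}\big)$. The value of this product at $x$ depends only on the Taylor series of $A^j$ at $x$. Since $(y-x)^\mu e_{p_2}(y)=(\h\p_{p_2}-x)^\mu e_{p_2}(y)$, we obtain
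\begin{equation}\label{eq:right}
K\star x^j=\sum_\mu\frac1{\mu!}\,\p_x^\mu A^j(x,p_2,\h)\,(\h\p_{p_2}-x)^\mu K .
\end{equation}
After division by $K$, both sums converge in $\mathcal A$, as their $\mu$-th terms have total degree at least $|\mu|$. For \eqref{eq:left} this holds because $\p_x\Phi+\h\p_x$ raises total degree. For \eqref{eq:right} it holds because the coefficient of $\h^n$ in $\star$ differentiates each argument at most $n$ times. By \eqref{eq:wkb}, the two sums reduce modulo $\h\mathcal A$ to the two sides of \eqref{eq:source}.
\end{proof}

\section{The Poisson Sigma Model on the disc}

We state the PDE system and its geometric counterpart, and then prove that they correspond and compute the action.

\subsection{Solutions and triangles}

Let $D$ be the closed unit disc, and let $z_1,z_2,z_3\in\p D$ be in counterclockwise order, with indices modulo $3$. Put $D_*=D\setminus\{z_1,z_2,z_3\}$, and let $I_k$ be the open arc from $z_k$ to $z_{k+1}$. Let $\t_k(z)\in(0,1)$ be the angle from the positive tangent at $z_k$ to $z-z_k$, in units of a straight angle. Orient $C_{k,\e}=\{z\in D:|z-z_k|=\e\}$ by increasing $\t_k$, that is, from $I_k$ to $I_{k-1}$. Set
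\[
\delta_k(X)=\lim_{\e\to0}\int_{C_{k,\e}}X\,d\t_k,\qquad \sigma_1=\sigma_2=-1,\quad\sigma_3=1 .
\]

\begin{definition}\label{def:sol}
A \emph{solution} with parameters $(p_1,p_2,x)$ consists of a smooth map $X:D_*\to M$, a form $\eta\in\Omega^1(D_*,M^*)$ and $p_3\in M^*$ such that
\begin{itemize}
\item[\rm(P1)] $d\eta_j+\frac12\p_j\pi^{ab}(X)\,\eta_a\wedge\eta_b=0$ and $dX^j=\pi^{ij}(X)\,\eta_i$;
\item[\rm(P2)] $\eta$ pulls back to zero on each $I_k$;
\item[\rm(P3)] $\eta-\sum_k\sigma_kp_k\,d\t_k$ is bounded on $D_*$;
\item[\rm(P4)] $\delta_3(X)=x$.
\end{itemize}
A \emph{family of solutions} depends smoothly on the parameters near $Z_0$, equals $(x,0,0)$ at $(0,0,x)$, and satisfies {\rm(P3)} locally uniformly in the parameters.
\end{definition}

These are the strong solutions of \cite[Def.~5.6]{Cab}, where (P3) is written in rescaled polar coordinates. The action is
\[
A'=\int_D\Big(\eta_j\wedge dX^j+\tfrac12\pi^{ij}(X)\,\eta_i\wedge\eta_j\Big)
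+p_1\delta_1(X)+p_2\delta_2(X)-p_3(\delta_3(X)-x).
\]

For parameters near $Z_0$, let $g_1,g_2,g_3$ be the arrows \eqref{eq:gen} for $S_\pi$, and put $y=\a(g_3)$ and $p_3=\p_xS_\pi$. By Lemma \ref{lem:rays} and (G2), the paths
\[
\g_2(u)=\phi_u^{p_2\b}(1_y),\qquad \g_1(u)=\phi_u^{p_1\b}(g_2),\qquad
\g_3(u)=\phi_u^{-p_3\b}(g_3)\qquad(0\le u\le1)
\]
form a loop $1_y\to g_2\to g_3\to1_y$ in $\a^{-1}(y)$.

\begin{definition}\label{def:tri}
A \emph{$G_\pi$-triangle} is a smooth map $g:D_*\to\a^{-1}(y)$, constant on each $I_k$, such that each $g-\g_k\circ\t_k$ tends to $0$ at $z_k$ and has bounded differential near $z_k$. A \emph{family of triangles} depends smoothly on the parameters near $Z_0$, equals $1_x$ at $(0,0,x)$, and satisfies these bounds locally uniformly.
\end{definition}

By (G1), the vector fields $\xi^j=-V_{\b^j}$ frame the source fibres and satisfy
\begin{equation}\label{eq:frame}
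\xi^i\b^j=\pi^{ij}(\b),\qquad [\xi^a,\xi^b]=\p_j\pi^{ab}(\b)\,\xi^j,\qquad
\omega(\xi^a,\xi^b)=\pi^{ab}(\b).
\end{equation}
A map $g$ from $D_*$ into a source fibre thus defines fields $(X,\eta)$ by
\begin{equation}\label{eq:lift}
X=\b\circ g,\qquad dg=\eta_j\,\xi^j(g).
\end{equation}

\begin{theorem}\label{thm:psm}
Let $\pi$ be a Poisson structure on an open set $M\subset\R^d$.
\begin{enumerate}
\item Families of solutions exist. Equations \eqref{eq:lift} and $p_3=\p_xS_\pi$ give a bijection from germs along $Z_0$ of families of $G_\pi$-triangles to germs of families of solutions.
\item On every family of solutions, $A'=S_\pi$ near $Z_0$. In particular, $A'$ generates $G_\pi$ and vanishes on $Z_0$.
\end{enumerate}
\end{theorem}

\subsection{Recovering $S_\pi$ from the action}

We prove Theorem \ref{thm:psm} in four steps. All estimates are locally uniform in the parameters.

\medskip
{\bf From triangles to solutions.} The first two relations in \eqref{eq:frame}, with $d^2=0$, give (P1). Condition (P2) holds because $g$ is constant on each $I_k$. Since $\dot\g_k=\sigma_kp_k\,\xi(\g_k)$, we have
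\begin{equation}\label{eq:diff}
d(g-\g_k\circ\t_k)=(\eta-\sigma_kp_k\,d\t_k)\,\xi(g)
+\sigma_kp_k\big(\xi(g)-\xi(\g_k\circ\t_k)\big)\,d\t_k .
\end{equation}
For a triangle, $g-\g_k\circ\t_k=O(|z-z_k|)$, while $d\t_k=O(|z-z_k|^{-1})$. So the last term is bounded near $z_k$. The same estimate shows that $g$ is uniformly close to $1_x$ for small $p_1,p_2$, so the coframe dual to $\xi$ is bounded along $g$. Hence \eqref{eq:diff} gives (P3). Finally, by \eqref{eq:baseflow},
\begin{equation}\label{eq:delta}
\delta_k(X)=\int_0^1\b(\g_k(u))\,du=Q(\a(g_k),p_k)=q(g_k),
\end{equation}
which for $k=3$ is (P4).

\medskip
{\bf From solutions to triangles.} We first note that $\int|\eta|$ over straight segments in $D_*$ tends uniformly to $0$ with $(p_1,p_2)$. Indeed, each $\t_k$ is monotone on a segment, so the singular part of $\eta$ contributes at most $\sum|p_k|$. The remainder is uniformly bounded, and tends to $0$ on compact subsets of $D_*$.

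Fix $z_0\in I_2$. For small $p_1,p_2$ we can therefore solve $dg=\eta_j\xi^j(g)$ along all segments issuing from $z_0$, with $g(z_0)=1_{X(z_0)}$. The resulting map $g$ stays near $1_x$, lies in one source fibre, and is smooth in $z$ and the parameters.

By \eqref{eq:frame} and (P1), the lifts $v\mapsto v+\eta_j(v)\xi^j$ of vector fields on $D_*$ are tangent to $\{(z,h):\b(h)=X(z)\}$ and preserve brackets there. They form a flat connection over the convex set $D_*$, and $g$ is its parallel transport from $z_0$. So \eqref{eq:lift} holds on all of $D_*$. By (P2), $g$ has a constant value $g(I_k)$ on each arc.

On $C_{k,\e}$, condition (P3) reads $dg/d\t_k=\sigma_kp_k\,\xi(g)+O(\e)$, and $\t_k$ runs from $O(\e)$ to $1-O(\e)$. Put $\g_k'(u)=\phi_u^{-\sigma_kp_k\b}(g(I_k))$. Gronwall's inequality gives
\[
g=\g'_k\circ\t_k+O(|z-z_k|)\ \text{ near }z_k,\qquad \g'_k(1)=g(I_{k-1}).
\]
Here $g(I_2)$ is a unit. Set $g_2'=g(I_1)$, $g_3'=g(I_3)$ and $g_1'=\phi_1^{p_1\b}(1_{\b(g_2')})$. Then $g_3'=g_1'g_2'$ by (G2), and $r(g_k')=p_k$ by \eqref{eq:rays}. The computation \eqref{eq:delta} and (P4) give $q(g'_3)=x$.

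So $(g_1',g_2',g_3')$ is the point of $gr(m)$ with coordinates $(p_1,p_2,x)$. Thus $g_k'=g_k$, $p_3=\p_xS_\pi$ and $\g_k'=\g_k$. Now \eqref{eq:diff} and (P3) show that $g$ is a triangle. The two constructions are mutually inverse, since \eqref{eq:lift} and $g(z_0)=1_{X(z_0)}$ determine $g$.

\medskip
{\bf Existence.} Let $\ell_k$ be the fraction of the circle occupied by $I_k$, and put $w_k=\t_{k+1}-\t_k+\ell_k$. By the inscribed angle theorem, $w_k$ equals $1$ on $I_k$ and $0$ on the other arcs, so it is the harmonic measure of $I_k$. Hence $c=(w_1,w_2,w_3)$ maps $D_*$ to the standard simplex $\Delta$, and sends $I_k$ to the vertex $v_k$. Near $z_k$, the map $c$ differs from $(1-\t_k)v_k+\t_kv_{k-1}$ by a smooth map vanishing at $z_k$.

It follows that $\hat g\circ c$ is a triangle for every smooth $\hat g:\Delta\to\a^{-1}(y)$ with edges $\hat g((1-u)v_k+uv_{k-1})=\g_k(u)$. The differential bound holds because $D\hat g$ is Lipschitz and $dc=O(|z-z_k|^{-1})$.

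To construct $\hat g$, write $r\g_1(u)=(1-u)p_2+up_3+u(1-u)R(u)$, with $R$ smooth in $u$ and the parameters. In barycentric coordinates on $\Delta$, put
\[
h=w_1p_2+w_3p_3+w_1w_3R(w_3),\qquad \hat g=(Q(y,h),h).
\]
By \eqref{eq:rays}, this has the required edges. It is smooth in the parameters and equals $1_x$ on $Z_0$. This proves part 1.

\medskip
{\bf The value of the action.} By (P1) and \eqref{eq:frame}, the integrand of $A'$ is
\[
-\tfrac12\pi^{ij}(X)\,\eta_i\wedge\eta_j=-g^*\omega .
\]
By (P3) it is $O(|z-z_k|^{-1})$ near $z_k$, hence integrable. Apply Stokes' theorem to $g^*\lambda$ on $D$ minus the $\e$-discs about the punctures. The arcs $I_k$ contribute nothing. The arcs $C_{k,\e}$ appear with reversed orientation, and on them $g$ converges to $\g_k$ in $C^1$. Thus
\[
-\int_Dg^*\omega=\sum_k\int_{\g_k}\lambda .
\]
For $k=2,3$, equation \eqref{eq:rays} shows that along $\g_k$ the momentum is a multiple of $p_k$ and $p_kq$ is constant. So $\lambda$ vanishes on these two edges. With \eqref{eq:delta} we get
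\[
A'=p_1q(g_1)+p_2q(g_2)+\int_{\g_1}\lambda .
\]

On the other hand, $dS_\pi=q(g_1)\,dp_1+q(g_2)\,dp_2+r(g_3)\,dx$ on $gr(m)$. Integrate this along the curve
\[
u\mapsto\big(\phi_u^{p_1\b}(1_{\b(g_2)}),\ g_2,\ \g_1(u)\big)\in gr(m).
\]
By \eqref{eq:rays}, its first component has momentum $up_1$ and constant $p_1q$. At $u=0$ the value of $S_\pi$ is $S_\pi(0,p_2,q(g_2))=p_2q(g_2)$. Therefore
\[
S_\pi(p_1,p_2,x)=p_2q(g_2)+p_1q(g_1)+\int_{\g_1}\lambda=A' .
\]
This completes the proof of Theorem \ref{thm:psm}. \hspace*{\fill}$\square$

\begin{remark}\label{rmk:vertices}\rm (Regularity at the vertices.)
The map $c$ is a diffeomorphism between the interiors: in the upper half plane with punctures $0,1,\infty$, the $w_k$ are the normalized angles of the triangle $(0,1,z)$. So each $G_\pi$-triangle is $\hat g\circ c$ for a unique continuous $\hat g$ on $\Delta$ with edges $\g_k$. In \cite[Def.~5.9]{Cab}, $\hat g$ is required to be smooth on all of $\Delta$. Such maps give solutions, as shown above, but they do not give all of them.

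Indeed, let $f$ be a smooth function on $D$ which vanishes on $\p D$, is supported near a point of $I_1$, and has $df\ne0$ at that point. Replacing $h\circ c$ by $h\circ c+fp_1$ in the existence step yields another family of triangles, hence of solutions. The function $f\circ c^{-1}$, extended continuously, vanishes on both edges through $v_1$. If it were differentiable at $v_1$, its differential there would be zero, and the chain rule would give $df=0$ along $I_1$. So the new $\hat g$ is not differentiable at $v_1$ when $p_1\neq0$, and the classification requires the larger class of Definition \ref{def:tri}.
\end{remark}

\end{document}
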